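\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algorithm}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tleft}{T_{\mathrm{left}}}
\newcommand{\Tbot}{T_{\mathrm{bot}}}
\DeclareMathOperator{\dig}{dig}

\begin{document}

\title[Entropies of shifts of finite type]{A short proof of the
characterization of the entropies of multidimensional shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman and Meyerovitch proved that for $d\geq2$ the entropies of
$\Z^d$ shifts of finite type are the non-negative right recursively
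enumerable numbers. We give a short proof from first principles. Four
counting rules force the rows and columns of the plane into a $p$-adic
hierarchy. Two such hierarchies, for $p=3$ and $p=5$, give each line an
address in $\N^2$, and the line stores the corresponding entry of the
space-time diagram of one Turing machine. No aperiodic tile set,
substitution theorem or self-simulation is taken from elsewhere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A shift of finite type (SFT) consists of all colorings of $\Z^d$ that avoid
a given finite list of finite patterns. Its entropy is the exponential rate,
per site, at which the number of its patterns on a cube grows. For $d=1$ the
possible entropies have an algebraic description, due to Lind \cite{Lind}.
For $d\geq2$ an SFT can carry out arbitrary computations
\cite{Berger,Robinson}, and the description belongs to recursion theory.

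Call a real number $h$ \emph{right recursively enumerable} if there is a
computable sequence of rationals $q(n)\geq h$ with $q(n)\to h$. The purpose
of this paper is to give a simple proof of the following theorem of Hochman
and Meyerovitch \cite{HM}.

\begin{thm}\label{thm:main}
Let $d\geq2$. A real number is the entropy of a non-empty $\Z^d$-SFT if and
only if it is non-negative and right recursively enumerable.
\end{thm}

Their companion result comes at no extra cost.

\begin{thm}\label{thm:sofic}
Theorem \ref{thm:main} remains true with sofic shifts in place of SFTs.
\end{thm}

Necessity of the condition is easy, and for SFTs it goes back to Friedland
\cite{Friedland}. The work lies in realizing a given number. The
construction in \cite{HM} applies Mozes' theorem on substitutions
\cite{Mozes} twice: once to lay out the digits of a number on periodic
families of columns, and once to draw boards of all sizes. A Turing machine
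is wired into every board, and an equidistribution lemma shows that the
columns it sees form a fair sample. The theorem can also be deduced from the
simulation of effective subshifts by SFTs \cite{Hochman,DRS,AS}, or from the
general fixed-point theorem of Callard, Guillon, Paviet Salomon and Vanier
\cite{CGPV}. Gangloff and Sablik \cite{GS} and Durand and Romashchenko
\cite{DR} proved the stronger statement that the SFT can be taken
transitive. Each of these routes rests on a Robinson-type or a
self-simulating tile set, and fits ever larger computations into ever larger
regions of the plane.

The proof below has no such regions. The only structure that has to be
forced is a ranking of the rows and columns, and this takes one short
induction (Proposition \ref{prop:rigid}). There is a single computation, and
each entry of its space-time diagram is stored on a periodic family of whole
lines. The $i$-th tape cell is stored on the very rows that contribute the
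$i$-th digit of the entropy, so the input need not be transported or
sampled. Apart from the definition of a Turing machine, we use only
compactness and the Chinese remainder theorem.

Several of the ideas are borrowed. From \cite{HM} we keep the overall plan:
write digits on periodic families of lines, let a machine exclude the digit
sequences that are too large, and turn the digits into entropy by adding
free symbols. Indexing a quadrant by the valuations at two primes, and
labelling positions by their last non-zero digit in base $p$, are ideas of
Aanderaa and Lewis \cite{AL}, who used them to prove undecidability results.
See \cite[Section 4]{JV} for an exposition, and Greenfeld and Tao \cite{GT}
for a recent variant. Rows and columns ranked by a valuation are already
present in Robinson's tilings \cite{Robinson}, and explicitly in Levin's
account \cite{Levin}. The encoding of a machine by tiles is Wang's
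\cite{Wang}. What is new here, as far as we know, is the set of rules in
Section \ref{sec:base} with its proof of rigidity, and the use of two-prime
addresses to prescribe entropy.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:necessity}
proves necessity. The construction is outlined in Section \ref{sec:outline}
and carried out in Sections \ref{sec:base}--\ref{sec:entropy}. Section
\ref{sec:remarks} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{SFTs and entropy}

We write $\N=\{0,1,2,\dots\}$ and $F_n=\{1,\dots,n\}^d$. Logarithms are
binary. Let $X\subseteq\Sigma^{\Z^d}$ be the SFT defined by a finite list of
forbidden patterns over a finite alphabet $\Sigma$. A finite pattern is
\emph{locally admissible} if it contains no translate of a forbidden one. A
\emph{sofic shift} is the image of an SFT under a map applied symbol by
symbol. In particular, every SFT is sofic.

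For a non-empty sofic shift $X$, let $N_X(n)$ be the number of restrictions
to $F_n$ of points of $X$. The \emph{entropy} of $X$ is
\begin{equation}\label{eq:entropy}
h(X)=\lim_{n\to\infty}\frac{\log N_X(n)}{n^d}
    =\inf_{n\geq1}\frac{\log N_X(n)}{n^d}.
\end{equation}
The limit exists and equals the infimum because
$N_X(m)\leq N_X(n)^{\lceil m/n\rceil^d}$.

\subsection{Lines}

A \emph{line} is a row or a column of $\Z^2$. Rows are read from left to
right and columns from bottom to top. Each cell is the \emph{crossing} of
two lines. To say that every row \emph{carries} a symbol from a finite set
means that each cell stores such a symbol and that horizontal neighbors must
store the same one; likewise for columns. This is a local rule, and a rule
at a cell may refer to the symbols carried by both of its lines.

\section{Approximating the entropy from above}\label{sec:necessity}

\begin{prop}\label{prop:necessity}
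The entropy of a non-empty sofic shift is non-negative and right recursively
enumerable.
\end{prop}

\begin{proof}
Non-negativity is clear. Write the shift as $X'=\varphi(X)$, where $X$ is an
SFT and $\varphi$ acts symbol by symbol. Let $N(n,m)$ be the number of
patterns $\varphi(a|_{F_n})$, where $a$ ranges over the locally admissible
patterns on $\{1-m,\dots,n+m\}^d$. This number is computable and is at least
$N_{X'}(n)$. By compactness, a pattern on $F_n$ that has such an extension
for every $m$ extends to a point of $X$. Hence $N(n,m)=N_{X'}(n)$ once $m$
is large enough in terms of $n$. By \eqref{eq:entropy}, the computable
rationals
\[
q(k)=\min_{1\leq n,m\leq k}\frac{\lceil\log N(n,m)\rceil}{n^d}
\]
are at least $h(X')$. They are non-increasing, and their limit is at most
$(1+\log N_{X'}(n))/n^d$ for every $n$. So the limit is $h(X')$.
\end{proof}

\section{Outline of the construction}\label{sec:outline}

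Fix $h\geq0$ and a computable sequence of rationals $q(n)\geq h$ tending to
$h$. To prove both theorems it remains to construct a $\Z^d$-SFT of entropy
$h$. It is enough to do so for $d=2$. Indeed, given a $\Z^2$-SFT $Z$, impose
its rules separately on each plane $\Z^2\times\{u\}$, $u\in\Z^{d-2}$. The
resulting SFT has $N_Z(n)^{n^{d-2}}$ patterns on $F_n$, so it has the same
entropy as $Z$.

There are three steps.

\begin{description}
\item[Step 1 (Section \ref{sec:base})] For each odd prime $p$ we build an
SFT $X_p$ of entropy zero in which lines have \emph{levels}, distributed
like the $p$-adic valuations of the integers. The cells where a row of level
$i$ or $i+1$ crosses a column of level $i$ can be recognized locally.

\item[Step 2 (Section \ref{sec:pruning})] In $X_3\times X_5$ a line has two
levels $(i,j)$. We make it carry the content of tape cell $i$ at time $j$ in
a run of a Turing machine. In the resulting SFT $Y$, the rows of level $i$
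in $X_3$ carry the $i$-th input digit. The machine ensures that the largest
possible average of the digits on the rows is $h$.

\item[Step 3 (Section \ref{sec:entropy})] Each cell receives as many free
bits as the digit of its row. This gives an SFT $Z$ of entropy $h$.
\end{description}

\section{Step 1: Ranking the lines}\label{sec:base}

Throughout this section $p$ is an odd prime.

\subsection{The rules}

In each cell, one of the two lines through it is declared to \emph{win}, and
the other to \emph{lose}. Each cell also has a \emph{count} in $\Z/p\Z$, and
is called \emph{marked} if its count is non-zero. Each line carries a
\emph{label} in $\Z/p\Z$. Each row also carries a \emph{phase} in $\Z/p\Z$,
which is one more than the phase of the row below it. The rules are:
\begin{enumerate}
\item[(R1)] A row of non-zero phase loses all its cells.
\item[(R2)] Along any line, the count increases by $1$ from each cell that
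the line loses to the next cell that it loses.
\item[(R3)] The count of a marked cell equals the label of its winner.
\item[(R4)] If a line wins $p$ marked cells, then it loses some cell between
the first and the last of them.
\end{enumerate}

To make (R2) and (R4) local, store in each cell, for each of its two lines,
a \emph{register} $(c,w)\in\Z/p\Z\times\{0,\dots,p-1\}$. If a line has
register $(c,w)$ in one cell, then its register in the next cell must be
\begin{itemize}
\item $(c+1,0)$ if it loses that cell, whose count must then be $c+1$;
\item $(c,w)$ if it wins that cell and the cell is unmarked;
\item $(c,w+1)$ if it wins that cell and the cell is marked (this is
forbidden when $w=p-1$).
\end{itemize}
Let $X_p$ be the SFT of all configurations with registers that obey these
conditions, (R1) and (R3). Its points satisfy (R1)--(R4). Conversely,
suppose that a configuration satisfies (R1)--(R4) and that each line loses
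infinitely often in both directions. Then registers can be added: let $c$ be
the count of the cell most recently lost, and $w$ the number of marked cells
won since.

\subsection{Hierarchies}

A \emph{hierarchy} is a sequence of sets of lines $S_0,S_1,S_2,\dots$ in
which $S_0$ is the set of all rows, $S_1$ is the set of all columns, and
$S_{r+2}$ consists of every $p$-th line of $S_r$. Thus the rows in $S_{2i}$,
and the columns in $S_{2i+1}$, form a residue class modulo $p^i$. The lines
of $S_r\setminus S_{r+2}$ have \emph{rank} $r$, and any remaining lines have
rank $\infty$. Finite ranks are even for rows and odd for columns. At most
one row and one column have infinite rank.

A point of $X_p$ \emph{follows} the hierarchy if $S_2$ is the set of rows of
phase $0$ and the following hold for all $r\in\N$:
\begin{enumerate}
\item[$(A_r)$] A line of rank $r$ loses exactly its crossings with the lines
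of $S_{r+1}$.
\item[$(B_r)$] Such a crossing is marked if and only if the winner has rank
$r+1$.
\end{enumerate}
So when two lines of finite rank cross, the higher rank wins, and the cell
is marked exactly when the ranks are consecutive. See Figure
\ref{fig:ranks}.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc}
4&\boxed{0}&\boxed{0}&\boxed{1}&\boxed{0}&\boxed{0}&\boxed{1}&\boxed{0}&\boxed{0}&1\\
0&1&2&0&1&2&0&1&2&0\\
0&1&2&0&1&2&0&1&2&0\\
2&\boxed{2}&\boxed{2}&1&\boxed{2}&\boxed{2}&2&\boxed{2}&\boxed{2}&0\\
0&1&2&0&1&2&0&1&2&0\\
0&1&2&0&1&2&0&1&2&0\\
2&\boxed{1}&\boxed{1}&1&\boxed{1}&\boxed{1}&2&\boxed{1}&\boxed{1}&0\\
0&1&2&0&1&2&0&1&2&0\\
0&1&2&0&1&2&0&1&2&0\\ \hline
\text{rank}&1&1&3&1&1&3&1&1&5
\end{array}
\]
\caption{The counts in part of a point of $X_3$. The boxed cells are won by
their row, and the others by their column.}\label{fig:ranks}
\end{figure}

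\begin{prop}\label{prop:rigid}
Every point of $X_p$ follows a hierarchy.
\end{prop}

\begin{proof}
Let $S_2$ be the set of rows of phase $0$. Then $(A_0)$ is (R1). Suppose
that $S_0,\dots,S_{r+2}$ have been defined and that $(A_0),\dots,(A_r)$
hold. We define $S_{r+3}$ and prove $(B_r)$ and $(A_{r+1})$.

By $(A_r)$ and (R2), the counts along any line of rank $r$ number the lines
of $S_{r+1}$ consecutively modulo $p$. Consider two such numberings. As
$p\geq3$, there is a line of $S_{r+1}$ at which neither is zero. By (R3)
both give this line its label, so the two numberings coincide. Let $S_{r+3}$
be the set of lines numbered $0$ in this common numbering. It consists of
every $p$-th line of $S_{r+1}$, and $(B_r)$ holds.

Now let $L$ have rank $r+1$, and let $L'$ be a line that crosses it. If
$L'\notin S_{r+2}$, then $L'$ has a rank $s\leq r$ of the same parity as
$r$. Since $L\in S_{r+1}\subseteq S_{s+1}$, the line $L$ wins by $(A_s)$. If
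$L'\in S_{r+2}$, take the $p-1$ lines of $S_r$ nearest to $L'$ on each side.
They have rank $r$, so $L$ wins a marked cell against each of them. There
are $2p-2\geq p$ of them, so by (R4) the line $L$ loses a cell between the
outermost two. We have just seen that $L$ can lose only to lines of
$S_{r+2}$, and the only such line in this stretch is $L'$. Hence $L$ loses
to $L'$, which proves $(A_{r+1})$.
\end{proof}

The point determines its hierarchy, because $(B_r)$ determines $S_{r+3}$. We
may therefore speak of the ranks of lines in a point of $X_p$.

\begin{prop}\label{prop:exists}
There is a point of $X_p$ in which every line has finite rank.
\end{prop}

\begin{proof}
Let $S_{2i}$ and $S_{2i+1}$ be the sets of rows and of columns whose
coordinate $x$ satisfies $p^i\mid2x+1$. This is a hierarchy since $p$ is
odd, and all ranks are finite since $2x+1\neq0$. Let
$\nu_r:S_r\to\Z/p\Z$ be the consecutive numbering that vanishes on
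$S_{r+2}$. Give each row $L$ the phase $\nu_0(L)$, and each line $L$ of rank
$r$ the label $\nu_r(L)$. Where a line of rank $r$ crosses a line $L'$ of
higher rank, let $L'$ win, and let the count be $\nu_{r+1}(L')$.

Then $(A_r)$ and $(B_r)$ hold for all $r$, and (R1)--(R3) are immediate. A
line of rank $0$ wins nothing. A line of rank $r\geq1$ wins marked cells
only against lines of $S_{r-1}$, and it loses to every $p$-th line of
$S_{r-1}$. This gives (R4). Each line loses periodically, so registers can
be added.
\end{proof}

\begin{prop}\label{prop:zero}
$\log N_{X_p}(n)=O(n\log n)$.
\end{prop}

\begin{proof}
A row of finite rank loses along a two-sided arithmetic progression. A row
of infinite rank beats every column of finite rank, so it loses at most one
cell. In both cases, the set of cells that the row loses within $F_n$ either
has fewer than two elements or is determined by its first two. Hence the
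winners in $F_n$ can be chosen in at most $(n+1)^{2n}$ ways.

The whole symbol in a cell is determined by its winner together with the
symbols to its left and below it: the labels and the phase are copied, the
loser's register gives the count, and the count gives the winner's new
register. So a pattern on $F_n$ is determined by its winners, its first row
and its first column. If $\Sigma$ is the alphabet of $X_p$, this gives
$N_{X_p}(n)\leq(n+1)^{2n}|\Sigma|^{2n}$.
\end{proof}

Say that the rows of rank $2i$ and the columns of rank $2i+1$ have
\emph{level} $i$, and that lines of infinite rank have level $\infty$. In
these terms Proposition \ref{prop:rigid} reads as follows.

\begin{cor}\label{cor:levels}
The following hold in every point of $X_p$.
\begin{enumerate}
\item For $i\in\N$, the rows of level $i$ form $p-1$ residue classes modulo
$p^{i+1}$, and so do the columns of level $i$. At most one row has infinite
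level. The rows of level $0$ are those of non-zero phase.
\item Let $i,i'\in\N$. The crossing of a column of level $i$ and a row of
level $i'$ is marked if and only if $i'-i\in\{0,1\}$. The column wins it if
$i'=i$, and the row wins it if $i'=i+1$.
\end{enumerate}
\end{cor}

\section{Step 2: Pruning the digits}\label{sec:pruning}

\subsection{The machine and its tiles}

Fix an integer $K\geq\max(2,3h/2)$ and let $D=\{0,\dots,K\}$. For
$\rho\in D^{\N}$ put
\[
\delta(\rho)=\sum_{i=0}^{\infty}\frac{2}{3^{i+1}}\,\rho_i .
\]
The weights are the densities of the levels in $X_3$. There is a $\rho$ with
$\delta(\rho)=h$: take $\rho_0=\lfloor3h/2\rfloor$, followed by the ternary
digits of the fractional part of $3h/2$.

\begin{algorithm}\label{alg}
On input $\rho\in D^{\N}$, do the following for $n=1,2,\dots$: compute
$q(n)$, and halt if $\sum_{i<n}2\cdot3^{-i-1}\rho_i>q(n)$.
\end{algorithm}

The partial sums increase to $\delta(\rho)$, while $q(n)\geq h$ and
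$q(n)\to h$. So the algorithm runs forever if and only if
$\delta(\rho)\leq h$.

A \emph{tile system} consists of a finite set $T$, two relations
$H,V\subseteq T\times T$, and two subsets $\Tleft,\Tbot\subseteq T$. A
\emph{tiling} is a map $\tau:\N^2\to T$ such that, for all $i,j\in\N$,
\begin{gather*}
(\tau(i,j),\tau(i+1,j))\in H,\qquad(\tau(i,j),\tau(i,j+1))\in V,\\
\tau(0,j)\in\Tleft,\qquad\tau(i,0)\in\Tbot .
\end{gather*}

\begin{lem}\label{lem:tiles}
There are a tile system and a map $\dig:T\to D$ such that, in every tiling
$\tau$, the digit $\rho_i=\dig\tau(i,j)$ does not depend on $j$. The
sequences $\rho$ that arise in this way are exactly those with
$\delta(\rho)\leq h$.
\end{lem}

\begin{proof}
Implement Algorithm \ref{alg} by a Turing machine with one tape, indexed by
$\N$. Tape cell $i$ holds the read-only digit $\rho_i$ and a work symbol,
which is initially blank. The head starts at cell $0$ and never leaves the
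tape. The \emph{content} of a tape cell consists of its digit, its work
symbol and, if the head is there, the state. Let $\Gamma$ be the finite set
of contents, and give an imaginary cell $-1$ the content $\#\notin\Gamma$.
Until the machine halts, the content of cell $i$ at time $j+1$ is a fixed
function $f$ of the contents of cells $i-1,i,i+1$ at time $j$. Extend $f$
arbitrarily to all triples.

Let $T$ be the set of triples
$(\alpha,\beta,\gamma)\in(\Gamma\cup\{\#\})\times\Gamma\times\Gamma$ in
which $\beta$ does not contain the halting state, and let
$\dig(\alpha,\beta,\gamma)$ be the digit in $\beta$. For
$t=(\alpha,\beta,\gamma)$ and $t'=(\alpha',\beta',\gamma')$ in $T$, declare
that
\begin{itemize}
\item $(t,t')\in H$ if $\alpha'=\beta$ and $\beta'=\gamma$;
\item $(t,t')\in V$ if $\beta'=f(t)$;
\item $t\in\Tleft$ if $\alpha=\#$;
\item $t\in\Tbot$ if the work symbol in $\beta$ is blank, and $\beta$
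contains the initial state when $\alpha=\#$ and no state otherwise.
\end{itemize}
Given a tiling, let $C(i,j)$ be the middle entry of $\tau(i,j)$, and put
$C(-1,j)=\#$. The conditions $H$ and $\Tleft$ say that
\[
\tau(i,j)=(C(i-1,j),C(i,j),C(i+1,j)).
\]
The condition $\Tbot$ then says that $C(\cdot,0)$ is the initial
configuration for some input $\rho$. By $V$ and induction, $C(\cdot,j)$ is
the configuration at time $j$, and the machine has not halted. Conversely,
the displayed formula turns any infinite run into a tiling.
\end{proof}

\subsection{Writing a tiling on the lines}

In a point of $X_3\times X_5$, the \emph{address} of a line is the pair
consisting of its level in $X_3$ and its level in $X_5$. By Corollary
\ref{cor:levels}(1) and the Chinese remainder theorem, every $(i,j)\in\N^2$
is the address of some row and of some column.

Call a cell a \emph{junction} if it is marked in both factors. Its
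\emph{type} is $(e_3,e_5)$, where $e_p=1$ if the row wins the cell in $X_p$,
and $e_p=0$ otherwise. These notions depend only on the symbol in the cell.
Corollary \ref{cor:levels}(2) gives:
\begin{quote}
$(*)$\quad A column with address $a\in\N^2$ and a row with address
$a'\in\N^2$ cross at a junction if and only if $a'-a\in\{0,1\}^2$, and the
type of the junction is then $a'-a$.
\end{quote}

Define an SFT $Y$ by taking $X_3\times X_5$ and letting every line carry an
element of the set $T$ of Lemma \ref{lem:tiles}, subject to two rules.
\begin{enumerate}
\item[(P1)] At a junction whose column carries $t$ and whose row carries
$t'$, we require $t=t'$ if the type is $(0,0)$, $(t,t')\in H$ if the type is
$(1,0)$, and $(t,t')\in V$ if the type is $(0,1)$.
\item[(P2)] A row whose phase in $X_3$ is non-zero carries an element of
$\Tleft$. A row whose phase in $X_5$ is non-zero carries an element of
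$\Tbot$.
\end{enumerate}

\begin{prop}\label{prop:Y}
For every point of $Y$ there is a tiling $\tau$ such that each line with
address $a\in\N^2$ carries $\tau(a)$. Every tiling arises from some point of
$Y$. Moreover, $\log N_Y(n)=O(n\log n)$.
\end{prop}

\begin{proof}
Fix a point of $Y$ and $a\in\N^2$. By $(*)$, every row with address $a$
crosses every column with address $a$ at a junction of type $(0,0)$. So all
these lines carry the same element, which we call $\tau(a)$. A column with
address $a$ crosses a row with address $a+(1,0)$ at a junction of type
$(1,0)$, whence $(\tau(a),\tau(a+(1,0)))\in H$. The same argument applies to
$V$. Rule (P2) gives $\tau(0,j)\in\Tleft$ and $\tau(i,0)\in\Tbot$. Thus
$\tau$ is a tiling.

Conversely, let $\tau$ be a tiling. By Proposition \ref{prop:exists} there
is a point of $X_3\times X_5$ in which all addresses lie in $\N^2$. Let each
line with address $a$ carry $\tau(a)$. Then (P1) holds by $(*)$, and (P2)
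holds by Corollary \ref{cor:levels}(1).

Finally, $N_Y(n)\leq N_{X_3}(n)N_{X_5}(n)|T|^{2n}$, so the last claim
follows from Proposition \ref{prop:zero}.
\end{proof}

\section{Step 3: Turning the digits into entropy}\label{sec:entropy}

The \emph{digit of a row} in a point of $Y$ is $\dig t$, where $t$ is the
element of $T$ that the row carries. Let $Z$ be the SFT obtained from $Y$ by
writing in each cell an arbitrary binary word whose length is the digit of
the cell's row. For $y\in Y$, let $s_n(y)$ be the sum of the digits of rows
$1,\dots,n$. Exactly $2^{n\,s_n(y)}$ patterns of $Z$ on $F_n$ lie over
$y|_{F_n}$.

Let $y\in Y$, and let $\rho$ be the digit sequence of its tiling. Take
$n=3^k$. Among rows $1,\dots,n$, exactly $2\cdot3^{k-i-1}$ have level $i$ in
$X_3$ for each $i<k$, and one row is left over. A row of finite level $i$ in
$X_3$ has digit $\rho_i$, except possibly for one row of infinite level in
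$X_5$. Therefore $s_n(y)$ is within $2K$ of
$n\sum_{i<k}2\cdot3^{-i-1}\rho_i$. The rest of the series for
$\delta(\rho)$ is at most $K3^{-k}=K/n$, so
\[
|s_n(y)-n\,\delta(\rho)|\leq3K .
\]
By Lemma \ref{lem:tiles} and Proposition \ref{prop:Y}, we have
$\delta(\rho)\leq h$ for every $y\in Y$, and $\delta(\rho)=h$ for some
$y\in Y$. In particular $Z$ is non-empty, and for $n=3^k$,
\[
2^{hn^2-3Kn}\leq N_Z(n)\leq N_Y(n)\cdot2^{hn^2+3Kn}.
\]
Since $\log N_Y(n)=O(n\log n)$, taking logarithms, dividing by $n^2$ and
letting $k\to\infty$ gives $h(Z)=h$. Together with Proposition
\ref{prop:necessity} and the reduction to $d=2$, this proves Theorems
\ref{thm:main} and \ref{thm:sofic}. \qed

\section{Concluding remarks}\label{sec:remarks}

The proof of Proposition \ref{prop:Y} works for any tile system, and the
rules of $Y$ are computed from that system. Applied to the tiles of an
arbitrary Turing machine started on a blank tape, it gives an SFT that is
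empty exactly when the machine halts. So the argument also proves Berger's
theorem \cite{Berger} that emptiness of $\Z^2$-SFTs is undecidable.

Lines of infinite rank need no analysis. They can be avoided when a point is
constructed, and in an arbitrary point there are too few of them to affect
the counting. This economy is possible because we ask nothing of $Z$ beyond
its entropy. The transitive examples of \cite{GS,DR} require control over
all points, and our argument does not recover them.

\begin{problem}
Can the construction be adapted to give an equally short proof that every
non-negative right recursively enumerable number is the entropy of a
transitive $\Z^2$-SFT?
\end{problem}

\end{document}
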